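\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A short proof of the enhancement of the critical temperature in multi-band superconductors}
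\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the weak-coupling expansions of Henheik, Langmann and Lauritsen for the critical temperature of a multi-band superconductor. It uses one integration by parts and one reduction to a finite Hermitian matrix. As originally stated, the expansions can fail when the leading pairing channel is accidentally degenerate. We prove corrected expansions with the original error terms, and deduce the original ones in every case in which they are true.
\end{abstract}

\section{Introduction and main results}

Superconductors with several electronic bands entered the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS} in 1959, through the work of Suhl, Matthias and Walker \cite{SMW} and of Moskalenko \cite{Mos}. The best known example today is $\mathrm{MgB}_2$ \cite{Nag}. Much of the interest in these materials comes from the prediction that coupling the bands raises the critical temperature $T_c$; see, e.g., \cite{Kon,BMB}.

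Henheik, Langmann and Lauritsen \cite{HLL} studied this effect rigorously, building on the one-band theory of \cite{HHSS,FHNS,HS08,HS10}. Their main theorem \cite[Theorem~1.6]{HLL} concerns small coupling $\lambda$ and small relative inter-band coupling $\kappa$. It states that $\log T_c$ grows like $|\kappa|/\lambda$ if several bands are equally strong, and like $\kappa^2/\lambda$ if one band dominates. The proof uses the monotonicity of $T_c$ under inter-band coupling, the positivity of the one-band $T_c$ from \cite{FHNS}, a remainder estimate adapted from \cite{HS10}, and degenerate perturbation theory for eigenvalues and eigenvectors.

The proof given here needs none of these inputs. It expresses $T_c$ exactly through the largest eigenvalue of a finite matrix, and applies Taylor's theorem to the entries of that matrix. No eigenvalue or eigenvector is ever differentiated.

The argument also shows that \cite[Theorem~1.6]{HLL} is \emph{false in the generality stated}, so we cannot prove it verbatim in all cases. We prove the following.
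\begin{description}
\item[Theorem~\ref{thm:main}.] Both expansions hold in general, with the error terms of \cite{HLL}, once a matrix of size $O(\lambda)$ is included in the leading term.
\item[Corollary~\ref{cor}.] The expansions of \cite{HLL} hold verbatim if and only if an explicit condition is met. This is so whenever the leading channel is simple or its degeneracy is enforced by symmetry. Examples~\ref{ex:one} and~\ref{ex:two} violate the condition.
\end{description}

Several ingredients are borrowed. Splitting a Birman--Schwinger operator into a singular and a bounded part, and inverting the latter, goes back to Simon \cite{Sim}. It was brought to BCS theory in \cite{FHNS,HS08} and is also the starting point of \cite{HLL}. Gauss' theorem is used near the Fermi surface in \cite{HS10}, where it is also noted that degenerate levels may split at the next order in $\lambda$. Our reduction is a form of the classical Feshbach--Schur method. The simplification comes from reducing directly to the ground state space, and from estimating the $T$-derivative of the Birman--Schwinger operator rather than the operator itself.

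\medskip
\noindent\textit{Structure of the paper.}
Section~\ref{subsec:model} recalls the model and Section~\ref{subsec:results} states the results. Section~\ref{sec:proofs} contains the proofs, and Appendix~\ref{app} lists our conventions.

\subsection{Multi-band model and critical temperature}\label{subsec:model}

Let $d\in\{1,2,3\}$ and label the bands by $a=1,\dots,n$. We work in the setting of \cite{HLL}.

\begin{assumption}[Dispersion relations]\label{ass:eps}
Each $\epsilon_a:\R^d\to\R$ is even, measurable and locally bounded. Its zero set $S_a$ is a hypersurface in the interior of a compact set $\Omega_a$, on which $\epsilon_a$ is $C^2$ with non-vanishing gradient. Outside $\Omega_a$ we have $|\epsilon_a(p)|\ge c(1+p^2)$.\footnote{In \cite{HLL} the bound reads $\epsilon_a\ge cp^2-C$. This implies ours if $|\epsilon_a|$ stays away from zero outside $\Omega_a$, e.g.\ if $\epsilon_a$ is continuous. That proviso is tacit in \cite{HLL}, whose Lemma~2.1 rests on \cite{HS10}, where it is assumed. Without it one could erase a component of $S_a$ by changing $\epsilon_a$ on a null set, which alters the operator $\mcV^\dg$ below but not $T_c$.}
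\end{assumption}

\begin{assumption}[Interactions]\label{ass:V}
The functions $V_{ab}=V_{ba}$ are real, even and belong to $L^1\cap L^{p_V}(\R^d)$, where $p_V=1$, $p_V>1$, $p_V=3/2$ for $d=1,2,3$, respectively. Moreover, $\iint|V_{ab}(x)|\,|x-y|^2\,|V_{a'b'}(y)|\D x\D y<\infty$ for all $a,b,a',b'$.
\end{assumption}

Let $V^\dg$ and $V^\od$ be the diagonal and off-diagonal parts of $(V_{ab})$, and put $V_\kappa=V^\dg+\kappa V^\od$. Let $K_T$ be the diagonal Fourier multiplier on $L^2(\R^d;\mathbb C^n)$ with entries $K_{T,a}=\epsilon_a/\tanh(\epsilon_a/2T)$. These increase strictly with $T$. The critical temperature is
\begin{equation}\label{eq:Tc}
T_c(\lambda,\kappa)=\inf\{T>0: K_T+\lambda V_\kappa\ge0\},
\end{equation}
with the sum taken in the sense of quadratic forms. See \cite{HHSS,HLL} for its relation to the BCS functional.

\subsection{Main results}\label{subsec:results}

Define $\mfF:L^1(\R^d;\mathbb C^n)\to\bigoplus_aL^2(S_a)$ by $(\mfF\psi)_a=\sqrt2\,|\nabla\epsilon_a|^{-1/2}\hat\psi_a|_{S_a}$. The interaction on the Fermi surfaces is the compact operator
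\[
\mcV_\kappa=\mcV^\dg+\kappa\mcV^\od=\mfF V_\kappa\mfF^*,
\qquad
\mcV_{ab}(p,q)=\frac{2\,(2\pi)^{-d/2}\,\hat V_{ab}(p-q)}{\sqrt{|\nabla\epsilon_a(p)|\,|\nabla\epsilon_b(q)|}} .
\]
Put $\mfe_a=\inf\spec\mcV_{aa}$ and $\mcL_a=\ker(\mcV_{aa}-\mfe_a)$, and suppose that $\mfe:=\min_a\mfe_a<0$. We call band $a$ \emph{optimal} if $\mfe_a=\mfe$. The space $\mcL=\ker(\mcV^\dg-\mfe)$ is finite-dimensional, and it is the direct sum of the $\mcL_a$ over the optimal bands. Let $\Pi$ be the orthogonal projection onto $\mcL$, and $\Pi^\perp=1-\Pi$. On $\mcL$ we define the Hermitian matrices
\[
Y_1=-\mfe^{-2}\,\Pi\mcV^\od\Pi,\qquad
Y_2=\mfe^{-2}\,\Pi\mcV^\od\Pi^\perp(\mcV^\dg-\mfe)^{-1}\Pi^\perp\mcV^\od\Pi .
\]
The zero modes of the decoupled system at its critical temperature select the subspace
\[
\mcL^\lambda=\Pi\,\mfF V^\dg\ker\big(K_{T_c(\lambda,0)}+\lambda V^\dg\big)\subset\mcL .
\]
We write $m(Y)$ for the largest eigenvalue of a Hermitian matrix $Y$. All implied constants are independent of $\lambda$ and $\kappa$.

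\begin{thm}[Weak coupling]\label{thm:main}
Let Assumptions~\ref{ass:eps} and~\ref{ass:V} hold, and let $\mfe<0$. For small $\lambda>0$ and $|\kappa|$ we have $T_c(\lambda,\kappa)>0$, and there is a matrix $D_\lambda$ on $\mcL$, independent of $\kappa$, with $0\le D_\lambda\le C\lambda$ and $\ker D_\lambda=\mcL^\lambda\ne\{0\}$, such that the following holds.
\begin{enumerate}[(i)]
\item In all cases,
\[
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}=m(\kappa Y_1-D_\lambda)\,\lambda^{-1}+O(\kappa^2\lambda^{-1})+O(\kappa).
\]
The constants $A_1^\pm:=m(\pm Y_1)$ are non-negative. Each is positive if and only if $\langle u,\mcV_{ab}u'\rangle\neq0$ for some optimal $a\ne b$ and some $u\in\mcL_a$, $u'\in\mcL_b$. If exactly two bands are optimal, then $A_1^+=A_1^-$.
\item If $\hat a$ is the only optimal band, then
\[
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}=m(\kappa^2Y_2-D_\lambda)\,\lambda^{-1}+O(\kappa^3\lambda^{-1})+O(\kappa^2).
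\]
The constant $A_2:=m(Y_2)$ is non-negative. It is positive if and only if $\mcV_{a\hat a}|_{\mcL_{\hat a}}\ne0$ for some $a\ne\hat a$.
\end{enumerate}
\end{thm}

Setting $D_\lambda=0$ gives the statement of \cite[Theorem~1.6]{HLL}, except that $A_1^+=A_1^-$ is obtained there under an extra condition on $\dim\mcL_a$. To compare the two, fix the sign of $\kappa$ and put $(j,Y)=(1,\sgn(\kappa)Y_1)$ in case~(i) and $(j,Y)=(2,Y_2)$ in case~(ii). With $A=m(Y)$, the expansions of \cite{HLL} read
\begin{equation}\label{eq:HLL}
\log\frac{T_c(\lambda,\kappa)}{T_c(\lambda,0)}=A|\kappa|^j\lambda^{-1}+O(|\kappa|^{j+1}\lambda^{-1})+O(|\kappa|^j).
\end{equation}

\begin{cor}[Linear and quadratic enhancement]\label{cor}
Under the hypotheses of Theorem~\ref{thm:main}, let $A(\lambda)=\max\{\langle u,Yu\rangle:u\in\mcL^\lambda,\ \|u\|=1\}$.
\begin{enumerate}[(a)]
\item Formula \eqref{eq:HLL} always holds with the additional error $O(\min\{1,|\kappa|^j\lambda^{-1}\})$. In particular it holds as written in the region $\lambda\le|\kappa|^{j+1}$.
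\item It holds as written for all small $\lambda$ and $|\kappa|$ if and only if $A(\lambda)=A+O(\lambda)$. Otherwise it fails, also with any other constant in place of $A$.
\end{enumerate}
\end{cor}

\begin{remark}[When the original expansions hold]
The condition in (b) is met if $Y=0$ or if $\mcL^\lambda=\mcL$. The latter is automatic if $\dim\mcL=1$. More generally, $\mcL^\lambda$ is invariant under all rotations, reflections and band permutations that preserve $\epsilon$ and $V^\dg$, so $\mcL^\lambda=\mcL$ if these act irreducibly on $\mcL$. This covers a single angular momentum channel of a radial band, as well as identical copies of such a band.

If the implied constants may depend on $\lambda$, then \eqref{eq:HLL} follows from (a) in all cases. It then says nothing about $A$.
\end{remark}

The proof in \cite{HLL} expands a ground state in $\kappa$ with a coefficient bounded uniformly in $\lambda$. This step breaks down when the next eigenvalue is only $O(\lambda)$ away, as happens in the following examples.

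\begin{ex}[Failure of the linear law]\label{ex:one}
Take two bands with
\[
\epsilon_1=p^2-1,\qquad \epsilon_2=2\epsilon_1,\qquad V_{11}=V_{12}=v,\qquad V_{22}=2v,\qquad v(x)=-\ee^{-x^2}.
\]
Then $\mcV_{11}=\mcV_{22}=\sqrt2\,\mcV_{12}$. So both bands are optimal, $\mfe<0$ and $A_1^\pm>0$. On the other hand,
\[
K_{T,2}+\lambda V_{22}=2\,(K_{T/2,1}+\lambda V_{11}),
\]
so the critical temperature of band~2 is exactly twice that of band~1. At $T=T_c(\lambda,0)$ this operator is non-negative, and hence $K_{T,1}+\lambda V_{11}$ has no zero mode. Therefore $\mcL^\lambda\subset\mcL_2$, where the quadratic form of $Y_1$ vanishes. Thus $A(\lambda)=0$, and \eqref{eq:HLL} fails for $j=1$.
\end{ex}

\begin{ex}[Failure of the quadratic law]\label{ex:two}
Let $d=1$ and
\[
\epsilon_1=(|p|-2)^2-1,\qquad \epsilon_2=p^2-100,\qquad \hat V_{11}(p)=-p^{-2}\sin^2(\pi p/2),\qquad V_{22}=0 .
\]
Here $V_{11}$ is a tent function. Let $V_{12}$ be a real even Schwartz function with $\hat V_{12}(9)=\hat V_{12}(11)=1$ and $\hat V_{12}(7)=\hat V_{12}(13)=-1$. On $S_1=\{-3,-1,1,3\}$ the matrix $\mcV_{11}$ is a negative multiple of the identity. So only band~1 is optimal, $\mcL=\mathbb C^4$, and $Y_2=|\mfe|^{-3}\mcV_{12}\mcV_{21}$ is $A_2>0$ times the projection onto $(-1,1,1,-1)$.

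We now use the Perron--Frobenius argument. Every zero mode $\psi$ at $T_c(\lambda,0)$ lies in band~1, and $\hat\psi$ has constant phase. Indeed, $\hat V_{11}<0$ almost everywhere, so otherwise $|\hat\psi|$ would have negative energy. Hence the four entries of any $u\in\mcL^\lambda$ have a common phase. This gives $A(\lambda)\le A_2/2$, and \eqref{eq:HLL} fails for $j=2$.
\end{ex}

All statements, proofs and examples remain valid if $K_T+\lambda V_\kappa$ and $\mcV_\kappa$ are both restricted to even functions.

\section{Proofs}\label{sec:proofs}

We use the following algebraic fact about bounded operators $P,Q$. The operator $1+PQ$ is invertible if and only if $1+QP$ is, and then
\begin{equation}\label{eq:PQ}
(1+PQ)^{-1}=1-P(1+QP)^{-1}Q .
\end{equation}
Whether or not they are invertible, $Q$ maps $\ker(1+PQ)$ bijectively onto $\ker(1+QP)$, with inverse $-P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
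Let $w=(\sum_{a,b}|V_{ab}|)^{1/2}$. Then $V_\kappa=wU_\kappa w$, where $U_\kappa=U^\dg+\kappa U^\od$ is a bounded Hermitian matrix-valued function. Put
\[
\Phi=\mfF w,\qquad X_T=K_T^{-1/2}w,\qquad G_T=X_T^*X_T .
\]
Since $w\in L^2$, the operator $\Phi$ is bounded, and $\Phi U_\kappa\Phi^*=\mcV_\kappa$. Since $K_1\ge c(1+p^2)$, the operator $X_1$ is bounded by the H\"older and Sobolev inequalities. Hence $X_T=(K_1/K_T)^{1/2}X_1$ is bounded and continuously differentiable in $T>0$. The only estimate we need is the following, which is proved afterwards.

\begin{lemma}\label{lem}
For $0<T\le1$ we have $\|T\partial_TG_T+\Phi^*\Phi\|\le CT$.
\end{lemma}

Substitute $T=\ee^{-t/\lambda}$ with $t\ge0$, and set $Z(t)=\lambda G_T-t\Phi^*\Phi$. The lemma bounds $Z'$, and $Z(0)=\lambda G_1$. Thus
\begin{equation}\label{eq:Z}
\|Z'(t)\|\le C\ee^{-t/\lambda},\qquad \|Z(t)\|\le C\lambda .
\end{equation}

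\medskip\noindent\emph{Step 1: Reduction to a matrix.}
Let $t_*=1/|\mfe|$. As $\mfe$ is an isolated eigenvalue of $\mcV^\dg$, we can fix $\bar t>t_*$ such that $1+t\Pi^\perp\mcV^\dg\Pi^\perp$ is invertible for all $t\in[0,\bar t]$. We only consider such $t$. Put
\[
\widetilde N=t\Phi^*\Pi^\perp\Phi,\qquad N=\widetilde N+Z(t).
\]
By \eqref{eq:PQ}, $1+U^\dg\widetilde N$ has a uniformly bounded inverse. For small $\lambda$ and $|\kappa|$, so do $1+U_\kappa\widetilde N$ and $1+U_\kappa N$. Define
\[
R=(1+U_\kappa N)^{-1}U_\kappa=U_\kappa(1+NU_\kappa)^{-1},\qquad F(t,\kappa)=\Pi\Phi R\Phi^*\Pi ,
\]
and define $\widetilde R$, $\widetilde F$ in the same way from $\widetilde N$. Both $F$ and $\widetilde F$ are Hermitian matrices on $\mcL$. Since $\lambda G_T=N+t\Phi^*\Pi\Phi$, we have
\[
1+\lambda U_\kappa G_T=(1+U_\kappa N)(1+tR\Phi^*\Pi\Phi).
\]
Apply the fact above with $(P,Q)=(\lambda X_T,U_\kappa X_T^*)$, and then with $(P,Q)=(tR\Phi^*\Pi,\Pi\Phi)$. It shows that
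\begin{equation}\label{eq:B}
B:=K_T^{-1/2}(K_T+\lambda V_\kappa)K_T^{-1/2}=1+\lambda X_TU_\kappa X_T^*
\end{equation}
is invertible if and only if $1+tF$ is, and that
\begin{equation}\label{eq:ker}
\ker(1+tF)=\Pi\Phi U_\kappa X_T^*\ker B=\Pi\,\mfF V_\kappa\ker(K_T+\lambda V_\kappa).
\end{equation}

The matrix $\widetilde F$ is explicit. Using \eqref{eq:PQ} with $P=tU_\kappa\Phi^*\Pi^\perp$ and $Q=\Pi^\perp\Phi$, together with $\Pi^\perp\mcV^\dg\Pi=0$, we get
\begin{equation}\label{eq:Ftilde}
\begin{aligned}
\widetilde F(t,\kappa)&=\Pi\mcV_\kappa\Pi-t\kappa^2\,\Pi\mcV^\od\Pi^\perp(1+t\Pi^\perp\mcV_\kappa\Pi^\perp)^{-1}\Pi^\perp\mcV^\od\Pi\\
&=\mfe-\mfe^2(\kappa Y_1+\kappa^2Y_2)+O\big(\kappa^2(|\kappa|+|t-t_*|)\big).
\end{aligned}
\end{equation}
By the resolvent identity and \eqref{eq:Z}, the remainder is
\begin{equation}\label{eq:E}
E(t,\kappa):=F-\widetilde F=-\Pi\Phi\,RZ\widetilde R\,\Phi^*\Pi=O(\lambda).
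\end{equation}

\medskip\noindent\emph{Step 2: The critical temperature.}
By \eqref{eq:Ftilde} and \eqref{eq:E}, $F=\mfe+O(\lambda+|\kappa|)$. So the lowest eigenvalue of $1+tF$ equals $1$ at $t=0$ and is negative at $t=\bar t$. Its first zero $t_\kappa$ satisfies
\begin{equation}\label{eq:t}
1/t_\kappa=m\big(-F(t_\kappa,\kappa)\big),\qquad t_\kappa=t_*+O(\lambda+|\kappa|).
\end{equation}
The operator \eqref{eq:B} is self-adjoint and continuous in $t$. It equals $1+O(\lambda)$ at $t=0$ and is invertible for $t<t_\kappa$. Hence it is non-negative at $t_\kappa$, that is, $K_T+\lambda V_\kappa\ge0$ for $T=\ee^{-t_\kappa/\lambda}$. By \eqref{eq:ker} there is a zero mode at this temperature, and it has negative energy at every lower temperature. Therefore
\begin{equation}\label{eq:Tct}
T_c(\lambda,\kappa)=\ee^{-t_\kappa/\lambda}.
\end{equation}
We define
\[
D_\lambda=\mfe^{-2}\big(F(t_0,0)+1/t_0\big).
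\]
Then $0\le D_\lambda\le C\lambda$ and $\ker D_\lambda=\mcL^\lambda\neq\{0\}$, by \eqref{eq:t} and \eqref{eq:ker}.

\medskip\noindent\emph{Step 3: Comparison of $t_\kappa$ and $t_0$.}
Let $j=1$ in case (i) and $j=2$ in case (ii), and put $r=|\kappa|^j(|\kappa|+\lambda)$. We have
\[
\partial_tR=-R(\partial_tN)R,\qquad \partial_\kappa R=(1+U_\kappa N)^{-1}U^\od(1+NU_\kappa)^{-1}.
\]
These and $\partial_\kappa^2R$ are uniformly bounded, and the same holds for $\widetilde R$. For $t\ge t_*/2$, both $Z$ and $Z'$ are $O(\lambda)$ by \eqref{eq:Z}. So for such $t$ the product rule in \eqref{eq:E} gives
\[
\|\partial_tE\|+\|\partial_\kappa E\|+\|\partial_\kappa^2E\|\le C\lambda .
\]
At $\kappa=0$, every factor in \eqref{eq:E} is diagonal in the band index, while $\partial_\kappa R$ and $\partial_\kappa\widetilde R$ are off-diagonal. Thus $\partial_\kappa E(t,0)$ is off-diagonal, as is $Y_1$. In case (ii) the space $\mcL$ lies in a single band, so both matrices vanish. In either case, Taylor's theorem gives
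\[
E(t_\kappa,\kappa)=E(t_0,0)+O\big(\lambda|\kappa|^j+\lambda|t_0-t_\kappa|\big).
\]
Also, $\widetilde F(t_\kappa,\kappa)=\widetilde F(t_0,0)-\mfe^2\kappa^jY_j+O(r)$ by \eqref{eq:Ftilde} and \eqref{eq:t}. Adding the two,
\[
-F(t_\kappa,\kappa)=1/t_0+\mfe^2(\kappa^jY_j-D_\lambda)+O\big(r+\lambda|t_0-t_\kappa|\big).
\]
Now take largest eigenvalues, using $|m(Y)-m(Y')|\le\|Y-Y'\|$. With $\mu=m(\kappa^jY_j-D_\lambda)$, this gives
\[
1/t_\kappa-1/t_0=\mfe^2\mu+O\big(r+\lambda|t_0-t_\kappa|\big).
\]
Here $\mu=O(|\kappa|^j)$, because $m(-D_\lambda)=0$. Multiplying by $t_0t_\kappa=\mfe^{-2}+O(\lambda+|\kappa|)$, we find
\[
t_0-t_\kappa=\mu+O\big(r+\lambda|t_0-t_\kappa|\big).
\]
For small $\lambda$ this implies first $t_0-t_\kappa=O(|\kappa|^j)$, and then $t_0-t_\kappa=\mu+O(r)$. By \eqref{eq:Tct}, these are the two expansions.

\medskip\noindent\emph{Step 4: The constants.}
The matrix $Y_1$ is off-diagonal and hence traceless. So it either vanishes or has eigenvalues of both signs, which gives the criterion for $A_1^\pm>0$. If exactly two bands are optimal, changing the sign in one of them conjugates $Y_1$ to $-Y_1$, so $A_1^+=A_1^-$. Finally, $Y_2\ge0$, and $Y_2=0$ if and only if $\Pi^\perp\mcV^\od\Pi=0$. In case (ii) we have $\Pi\mcV^\od\Pi=0$, so this is equivalent to $\mcV^\od\Pi=0$.
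\end{proof}

We now supply the estimate used above.

\begin{proof}[Proof of Lemma~\ref{lem}]
Both operators are diagonal, so we fix a band and drop its index. Note that
\[
-T\partial_TK_T^{-1}=\delta_T(\epsilon),\qquad \delta_T(s):=\frac1{2T}\sech^2\frac s{2T}=\frac{\mathrm d}{\mathrm ds}\tanh\frac s{2T}.
\]
Hence $-T\partial_TG_T-\Phi^*\Phi$ has the integral kernel $(2\pi)^{-d}w(x)k(x-y)w(y)$, where
\[
k(z)=\int_{\R^d}\ee^{\ii p\cdot z}\delta_T(\epsilon(p))\D p-2\int_S\frac{\ee^{\ii p\cdot z}}{|\nabla\epsilon(p)|}\D\omega(p).
\]
It suffices to show $|k(z)|\le CT(1+|z|)$. The Hilbert--Schmidt norm is then at most $CT$, by Assumption~\ref{ass:V}.

Choose a smooth function $0\le\chi\le1$, supported in the interior of $\Omega$ and equal to $1$ near $S$. Where $\chi\ne1$ we have $|\epsilon|\ge c(1+p^2)$. Since $\delta_T(s)\le2T/s^2$ and $d\le3$, inserting $\chi$ into the first integral changes it by $O(T)$.

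Consider the compactly supported $C^1$ vector field $\xi=\chi\,\ee^{\ii p\cdot z}\,\nabla\epsilon/|\nabla\epsilon|^2$. Integration by parts gives the first of the following identities, and Gauss' theorem on $\{\pm\epsilon>0\}$ gives the second:
\[
\int\chi\,\ee^{\ii p\cdot z}\delta_T(\epsilon)\D p=-\int\tanh\Big(\frac\epsilon{2T}\Big)\dv\xi\D p,
\qquad
2\int_S\frac{\ee^{\ii p\cdot z}}{|\nabla\epsilon|}\D\omega=-\int\sgn(\epsilon)\dv\xi\D p .
\]
Since $|\dv\xi|\le C(1+|z|)$ and $|\sgn s-\tanh(s/2T)|\le2\ee^{-|s|/T}$, their difference is at most
\[
C(1+|z|)\int_{\operatorname{supp}\chi}\ee^{-|\epsilon(p)|/T}\D p\le CT(1+|z|).
\]
The last bound holds because $\operatorname{supp}\chi$ is covered by finitely many patches on which $\epsilon$ serves as a coordinate.
\end{proof}

We end with the comparison to the original statement.

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $x=|\kappa|^j$. By Theorem~\ref{thm:main}, formula \eqref{eq:HLL} is true with $m(xY-D_\lambda)$ in place of $xA$. These two numbers are both $O(x)$ and differ by at most $\|D_\lambda\|\le C\lambda$. This proves (a).

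Since $D_\lambda\ge0$ vanishes on $\mcL^\lambda$, we have $xA(\lambda)\le m(xY-D_\lambda)\le xA$. So the condition in (b) is sufficient. Conversely, suppose that \eqref{eq:HLL} holds with some constant $A'$ in place of $A$. Then
\[
m(Y-D_\lambda/x)=A'+O(|\kappa|+\lambda).
\]
Letting first $\lambda\to0$ and then $\kappa\to0$ gives $A'=A$. Now let $\kappa\to0$ at fixed $\lambda$. A normalized top eigenvector $u$ of $Y-D_\lambda/x$ satisfies $\langle u,D_\lambda u\rangle\le2x\|Y\|$, so its limit points lie in $\mcL^\lambda$. Hence the left side tends to $A(\lambda)$, and $A(\lambda)=A+O(\lambda)$.
\end{proof}

\appendix
\section{Notation}\label{app}
\begin{itemize}
\item The Fourier transform is $\hat f(p)=(2\pi)^{-d/2}\int f(x)\ee^{-\ii p\cdot x}\D x$.
\item The space $L^2(S_a)$ is taken with the surface measure $\omega$, which is counting measure if $d=1$.
\item The letters $c,C$ denote positive constants depending only on $\epsilon$ and $V$. We write $f=O(g)$ if $\|f\|\le C|g|$, with the operator norm when $f$ is an operator.
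\item Statements and numbering from \cite{HLL} refer to its arXiv version. We have not compared them with the journal text.
\end{itemize}

\end{document}
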